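# Reducing unbounded quasiconvex mixed-integer systems to bounded ones in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bromberger showed that every system of linear inequalities in integer and continuous variables reduces in polynomial time to an equisatisfiable bounded system. We prove this for systems of quasiconvex polynomial inequalities of arbitrary degree. The reduced system has singly exponential radius, even when every solution of the input is doubly exponentially large. It keeps the unique smallest set of constraints that works for all right-hand sides, and its solutions lift by a closed formula.

It follows that integer quasiconvex polynomial feasibility is in NP and is fixed-parameter tractable in the dimension, with the degree part of the input. We also show that the reduction cannot extend to second-order cone constraints unless NP = PP.

## 1. Introduction

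A function $f:\mathbb R^n\to\mathbb R$ is *quasiconvex* if $f(z)\le\max\{f(x),f(y)\}$ for every $z$ on the segment $[x,y]$. Convex polynomials are quasiconvex, and so is $(x^2-y)^3$. We study systems

$$f_i(x)\prec_i b_i\quad(i=1,\dots,m),\qquad x\in X=\mathbb F^{\,n-p}\times\mathbb Z^p. \tag{S}$$

Here each $f_i\in\mathbb Z[x_1,\dots,x_n]$ is quasiconvex, each $\prec_i$ is $\le$ or $<$, and $\mathbb F$ is $\mathbb Q$ or $\mathbb R$. As usual, quasiconvexity is a promise on the input, since testing it is NP-hard [1].

Polynomials are lists of monomials, with coefficients in binary and exponents in unary. Let $N\ge n$ be the encoding length of $f_1,\dots,f_m$. We write $|x|$ for the Euclidean norm and $\|f\|$ for the sum of the absolute values of the coefficients of $f$. The integers $d\ge2$ and $H\ge2$ bound all $\deg f_i$ and all $\|f_i\|$, respectively.

A *mixed column transformation* [7] is a rational matrix
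$$V=\begin{pmatrix}V_1&V_{12}\\0&V_2\end{pmatrix}$$
with $V_1$ invertible and $V_2\in\mathbb Z^{p\times p}$ unimodular. It maps $X$ bijectively onto $X$.

### 1.1 Previous results

- **Linear systems.** Bromberger [6] deletes inequalities and applies a mixed column transformation. In polynomial time this gives an equisatisfiable bounded system, whose solutions can be converted back.
- **One quadratic function.** Del Pia [8] treats mixed-integer sets defined by linear inequalities and one convex quadratic inequality. Ari and Hildebrand [3] reduce the minimization of one possibly nonconvex quadratic over a polyhedron to the bounded case.
- **Quasiconvex systems.** Bank and Mandel [5] developed the qualitative theory, including the rationality of the recession cones. Bank, Heintz, Krick, Mandel and Solernó [4] showed that a solvable integer system with $\ell$-bit coefficients has a solution with $(md)^{O(n)}\ell$ bits. Hildebrand and Köppe [10] solve such systems in time $m\,\ell^{O(1)}d^{O(n)}2^{2n\log_2n+O(n)}$. They avoid the factor $d^{O(n)}$ when a small bound on the feasible region is supplied.
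- **Convex systems.** Solution bounds go back to Tarasov and Khachiyan [16, 12]. As I recall, they also obtain NP membership for convex systems of fixed degree by passing to a subsystem. I have not rechecked those texts, and I claim no novelty for that case.
- **One convex polynomial of arbitrary degree.** Slot, Steurer and Wiedmer [15] proved that a convex polynomial bounded below on a polyhedron has a minimizer of singly exponential norm. This gives polynomial-time approximate minimization over the reals.

A priori bounds on the solutions of (S) necessarily have exponentially many bits. For even $d$, Khachiyan's convex system $x_1\ge2,\ x_{j+1}\ge x_j^d$ forces $x_n\ge2^{d^{n-1}}$. So, unlike in the linear case, adding a box to (S) cannot give a polynomial reduction.

### 1.2 New results

**Theorem 1 (reduction).** In deterministic time polynomial in $N$, and without knowing $b$, one can compute

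- a set $I\subseteq\{1,\dots,m\}$,
- a mixed column transformation $V$ and a set $J$ of column indices,
- vectors $u_1,\dots,u_s\in\mathbb Z^n$ with $s\le n$, and an integer $R\le2^{\operatorname{poly}(N)}$,

with the following properties. Let $M$ consist of the columns of $V$ indexed by $J$, and let $X_J$ be the projection of $X$ onto the coordinates in $J$. The reduced system is

$$f_i(My)\prec_i b_i\quad(i\in I),\qquad y\in X_J. \tag{S$'$}$$

For every $b\in\mathbb R^m$:

**(a) Boundedness.** Every real $y$ with $f_i(My)\le b_i$ for all $i\in I$ satisfies $|y|,\,|My|\le R(1+\|b\|_\infty)$.

**(b) Projection.** If $x\in X$ satisfies the constraints indexed by $I$, then $(V^{-1}x)_J$ solves (S′).

**(c) Lifting.** If $y$ solves (S′) and $\tau\ge\max\{R,\|b\|_\infty,\|My\|_\infty\}$ is an integer, then
$$x=My+\sum_{j=1}^s\tau^{(4d)^{s+1-j}}u_j \tag{1}$$
solves (S). In particular, (S) and (S′) are equisatisfiable.

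Moreover:

**(d) Minimality.** For each $i\in I$ there is a $b\in\mathbb Z^m$ for which (S) is unsatisfiable but becomes satisfiable when constraint $i$ is deleted.

The compositions $f_i(My)$ are left unexpanded. For linear systems, $I$ is the bounded part in the sense of [6], so Theorem 1 contains Bromberger's reduction.

Deleting constraints along recession directions is a classical idea [5, 13, 16]. The main new ingredient is the following quantitative theorem, in which all costs are polynomial in both the dimension and the degree.

**Theorem 2 (recession cone and error bound).** Let $f\in\mathbb Z[x_1,\dots,x_n]$ be quasiconvex, with $f(0)=0$, $\deg f\le d$ and $\|f\|\le H$. Put
$$C_f=\{u: f(tu)\le0\text{ for all }t\ge0\}.$$

**(a)** One can compute in deterministic polynomial time an integer matrix $G$ with $C_f=\{u:Gu\le0\}$.

**(b)** There is an explicit $\Gamma$ with $\log\Gamma=O(d^4+d^3n\log(nH))$ such that, for all $x\in\mathbb R^n$,
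$$\operatorname{dist}(x,C_f)\le\Gamma\left(1+\max\{f(x),0\}+|x|^{d/(d+1)}\right).$$

For convex $f$, the structure theorem of [15] could serve in place of Theorem 2. Its proof uses positive semidefinite Hessians and tangent lower bounds, which quasiconvex polynomials lack. We instead filter directions by their order of growth and apply Minkowski's theorem to each layer.

**Corollary 3.** Let $b$ be rational and counted in the input length $N$.

1. Consider formulas built with $\wedge$ and $\vee$ from constraints as in (S), where continuous variables occur only in monomials of degree one. Their satisfiability is NP-complete, under the quasiconvexity promise. This includes all pure integer systems (S).
2. For $p=n$, system (S) can be decided in deterministic time $2^{2n\log_2n+O(n)}N^{O(1)}$. If it is satisfiable, a solution is returned in the form (1).
3. For $X=\mathbb R^n$ and $0<\varepsilon<1$, in time $\operatorname{poly}(N,\log(1/\varepsilon))$ one can either correctly report that (S) is unsatisfiable, or return a rational $x$ in the form (1) with $f_i(x)\le b_i+\varepsilon$ for all $i$.
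4. If a quasiconvex integer polynomial is bounded below on a nonempty rational polyhedron, it attains its minimum there at a point of norm at most $2^{\operatorname{poly}(N)}$, where $N$ is their joint encoding length.

Part 1 replaces the exponentially long witnesses of [4] by polynomial ones. Part 2 removes the factor $d^{O(n)}$ from [10]. Part 3 allows any number of nonlinear constraints and needs no radius as input. Part 4 extends the solution bound of [15, Theorem 1.1] to quasiconvex objectives. We do not claim NP membership for exact feasibility when continuous variables occur nonlinearly.

Finally, it is not enough that each constraint defines a convex set.

**Theorem 4 (a barrier).** Consider systems of rational linear constraints and rotated second-order cone constraints $u^2\le vw,\ v,w\ge0$. Their feasibility is PP-hard, even when the real solution set is bounded. This holds when all variables are integer, and also when exactly one variable is integer.

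Suppose the pure integer systems of Theorem 4 had a polynomial-time reduction to integer polynomial systems of singly exponential radius. Then their feasibility would be in NP, giving NP = PP and hence NP = coNP.

## 2. The growth filtration

In Sections 2–4, $f$ is as in Theorem 2. We assume $f\ne0$, since otherwise $C_f=\mathbb R^n$ and there is nothing to prove. The facts in this section are qualitative and close to those in [5]. We prove them in the form needed later.

Let $f^{[k]}$ be the homogeneous part of $f$ of degree $k$. Note that
$$\sum_k|f^{[k]}(x)|\le H\qquad\text{for }|x|\le1. \tag{2}$$
Let $\delta(u)$ be the degree of $t\mapsto f(tu)$, where constants have degree $0$. Put
$$W_k=\{u:\delta(u)\le k\},\qquad W_0\subseteq W_1\subseteq\dots\subseteq W_d=\mathbb R^n.$$

**Lemma 5.**

(a) For all $x$ and $u$, the polynomial $t\mapsto f(x+tu)$ has degree $\delta(u)$. If $k=\delta(u)\ge1$, its leading coefficient is $f^{[k]}(u)$.

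(b) Each $W_k$ is a linear subspace, and $f$ is invariant under translation by $W_0$.

(c) For $k\ge1$, the restriction of $f^{[k]}$ to $W_k$ is quasiconvex, has zero set $W_{k-1}$, and is invariant under translation by $W_{k-1}$.

(d) Each $W_k$ is rational.

*Proof.* A quasiconvex univariate polynomial $h$ cannot tend to $-\infty$ in both directions. So if it has degree $k\ge1$ and leading coefficient $c$, then
$$\max\{h(t),h(-t)\}\sim|c|\,t^k\qquad(t\to\infty). \tag{3}$$

(a) For $x,y\in\mathbb R^n$ and $0<\theta<1$, quasiconvexity gives
$$f(x\pm tu)\le\max\Big\{f\Big(\frac{x-\theta y}{1-\theta}\Big),\ f\Big(y\pm\frac t\theta u\Big)\Big\}.$$
By (3), the degree at base point $x$ is at most the degree at base point $y$. By symmetry the two are equal.

If this degree is $k\ge1$, the leading coefficients satisfy $|c(x)|\le\theta^{-k}|c(y)|$. Letting $\theta\to1$ and using symmetry shows that $|c|$ is constant. Since $c$ is continuous, it is constant and equals $c(0)=f^{[k]}(u)$.

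(b) The set $W_k$ is closed under scaling. For $u,v\in W_k$ we have $f(t(u+v))\le\max\{f(2tu),f(2tv)\}$, so $u+v\in W_k$ by (3). The invariance follows from (a).

(c) On $W_k$, the form $f^{[k]}(u)$ is the pointwise limit of $t^{-k}f(tu)$ as $t\to\infty$, so it is quasiconvex. Its zero set in $W_k$ is $W_{k-1}$ by definition. The proof of (a) did not use integrality. Applying (a) to the restriction of $f^{[k]}$ therefore gives the invariance.

(d) We have
$$W_{k-1}=\{w\in W_k:\nabla f^{[k]}(v)\cdot w=0\text{ for all }v\in W_k\}.$$
The inclusion "$\subseteq$" follows from (c). For "$\supseteq$", take $v=w$ and use Euler's identity. If $W_k$ is rational, it suffices to let $v$ range over its rational points, so $W_{k-1}$ is rational too. Now induct downward from $W_d=\mathbb R^n$. ∎

For $k\ge1$ put $E_k=W_k\cap W_{k-1}^\perp$. In Sections 2–4 we write
$$x=x_0+x_1+\dots+x_d,\qquad x_0\in W_0,\quad x_k\in E_k,$$
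for the resulting orthogonal decomposition.

The form $f^{[k]}$ has no nonzero root in $E_k$. If $k$ is odd, this forces $\dim E_k\le1$, because an odd continuous function on a connected sphere has a zero. If $k$ is even, $f^{[k]}$ is positive on $E_k\setminus\{0\}$, because $f$ cannot tend to $-\infty$ at both ends of a line.

Let $\kappa$ be the least $k\ge1$ with $E_k\ne\{0\}$.

**Lemma 6.** A vector $u\notin W_0$ lies in $C_f$ if and only if $f^{[\delta(u)]}(u)<0$. Also $C_f\cap(-C_f)=W_0$.

If $\kappa$ is even, then $C_f=W_0$. If $\kappa$ is odd, then $C_f=W_0+\mathbb R_{\le0}\,e$, where $e\in E_\kappa$ is the unit vector with $f^{[\kappa]}(e)>0$.

*Proof.* The sign condition is clearly necessary. If it holds, then $f(t'u)<0$ for all large $t'$. Hence $f(tu)\le\max\{f(0),f(t'u)\}=0$ for $0\le t\le t'$, and $u\in C_f$. The condition cannot hold for both $u$ and $-u$, so $C_f\cap(-C_f)=W_0$.

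Let $u\in C_f\setminus W_0$, let $j=\delta(u)$, and let $w\in W_{j-1}$. By Lemma 5(c), $u+\lambda w\in C_f$ for every real $\lambda$. Since $C_f$ is a closed cone, both $w$ and $-w$ lie in $C_f$. Thus $W_{j-1}=W_0$, which means $j=\kappa$. The two descriptions of $C_f$ now follow from the sign condition. ∎

## 3. Bounding and computing the filtration

Restricting $f$ repeatedly to smaller subspaces could, in principle, multiply bit lengths at every level. The next lemma rules this out. Put
$$A=(nH)^n.$$

**Lemma 7.** For every $k$, the lattice $\mathbb Z^n\cap W_k$ has determinant at most $A$. For $k\ge1$ and $x\in E_k$,
$$|x|\le A\,|f^{[k]}(x)|^{1/k}. \tag{4}$$

*Proof.* Let $\Delta_k$ be the determinant of $\mathbb Z^n\cap W_k$, with the value $1$ for the zero lattice. Then $\Delta_k\ge1$ and $\Delta_d=1$.

Fix $k$ with $r=\dim E_k\ge1$. Since $W_k$ and $W_{k-1}$ are rational, the orthogonal projection of $\mathbb Z^n\cap W_k$ onto $E_k$ is a lattice $\Lambda$ of determinant $\Delta_k/\Delta_{k-1}$.

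The function $\nu(x)=|f^{[k]}(x)|^{1/k}$ is a norm on $E_k$. For even $k$ this follows from positivity and quasiconvexity, and for odd $k$ the space is a line. By Lemma 5(c), $f^{[k]}$ takes nonzero integer values on $\Lambda\setminus\{0\}$. So the unit ball $K$ of $\nu$ has no nonzero point of $\Lambda$ in its interior. Minkowski's convex body theorem gives
$$\operatorname{vol}K\le2^r\Delta_k/\Delta_{k-1}.$$

By (2), $K$ contains the Euclidean ball of radius $1/H$ in $E_k$. For any nonzero $x\in K$, it therefore contains a cross-polytope with one half-axis $x$ and $r-1$ further orthogonal half-axes of length $1/H$. This polytope has volume $2^r|x|/(r!\,H^{r-1})$. Hence
$$H|x|\le(nH)^r\,\Delta_k/\Delta_{k-1}\qquad(x\in K). \tag{5}$$

Taking $|x|=1/H$ gives $\Delta_{k-1}\le(nH)^r\Delta_k$, which is also true when $r=0$. Downward induction yields $\Delta_k\le(nH)^{n-\dim W_k}\le A$.

Insert this bound into (5), and use $\Delta_{k-1}\ge1$ and $r\le\dim W_k$. We get $|x|\le A$ on $K$, which is (4). ∎

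**Proof of Theorem 2(a).** We compute bases of $W_d,W_{d-1},\dots,W_0$ in this order. Suppose $U\in\mathbb Z^{n\times r}$ is a basis matrix of $W_k$, with entries at most $A$ in absolute value.

Put $g(y)=f^{[k]}(Uy)$. We never expand $g$. Its values and directional derivatives at integer points are obtained from values of $f$ by univariate interpolation. Its zero set is the subspace $Z_0=\{y:Uy\in W_{k-1}\}$.

Maintain a set $S\subseteq\{0,\dots,d\}^r$, initially empty, and the subspace
$$Z=\{w:\nabla g(v)\cdot w=0\text{ for all }v\in S\}.$$
By Lemma 5(c), $Z\supseteq Z_0$. Repeat the following steps.

1. Compute an integer basis of $Z$. If $g$ vanishes on every basis vector, then $Z=Z_0$, because $Z_0$ is a subspace. In that case stop.
2. Otherwise take a basis vector $w$ with $g(w)\ne0$. The polynomial $h(y)=\nabla g(y)\cdot w$ satisfies $h(w)=k\,g(w)\neq0$.
3. Starting at $y=w$, replace the coordinates of $y$ one at a time by elements of $\{0,\dots,d\}$, keeping $h(y)\ne0$. This is possible because $\deg h\le d$. Add the resulting point to $S$.

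Each repetition removes $w$ from $Z$, so there are at most $r$ repetitions. The equations defining $Z$ are gradients at points of $\{0,\dots,d\}^r$. Their size is therefore polynomial, however those points were found.

Now put the resulting basis of $W_{k-1}$ into reduced echelon form. This form depends only on the subspace. Its entries are quotients of maximal minors of a basis of $\mathbb Z^n\cap W_{k-1}$, all with the same denominator. By Cauchy–Binet and Lemma 7, these minors are at most $A$ in absolute value. Clearing denominators thus gives an integer basis with entries at most $A$ in absolute value, and the induction continues.

Once all $W_k$ are known, Lemma 6 gives $G$ by linear algebra and one sign evaluation. ∎

## 4. The error bound

Put
$$\gamma=11^d,\qquad B=(2HA\gamma)^d.$$
Since $d\ge2$,
$$B\ge\max\{\gamma^2,\ (\gamma+H)^d,\ 2HA^d,\ 4d\gamma\}. \tag{6}$$

Every univariate polynomial $h$ of degree at most $d$ satisfies
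$$\|h\|\le\gamma\max_{[0,1]}|h|. \tag{7}$$
Indeed, the $j$th Lagrange polynomial for the nodes $0,1/d,\dots,1$ has coefficient norm at most $(2d)^d/(j!(d-j)!)$. These bounds sum to $(4d)^d/d!\le11^d$.

For $T\ge H$, the set
$$K_T=\{x:f(x)\le T,\ f(-x)\le T\}$$
is closed, convex and symmetric. By (2) it contains the unit ball. Let $q$ be the seminorm with unit ball $K_T$.

**Lemma 8.**

(a) If $k\ge1$ and $x\in W_k$, then $q(x)\le H|x|\,T^{-1/k}$.

(b) If $q(x)\le1$, then $h(t)=f(tx)$ satisfies $\|h\|\le\gamma T$.

(c) For all $x$ and all $k\ge1$, we have $|x_k|\le B\,T^{1/k}q(x)$.

*Proof.* (a) If $x\in W_k$ and $|x|\le T^{1/k}/H$, then (2) gives $|f(\pm x)|\le H\max\{1,|x|\}^k\le T$.

(b) Since $h(0)=0$ and $h$ is quasiconvex, $h$ cannot take negative values on both sides of $0$. So $0\le h\le T$ on at least one of $[0,1]$ and $[-1,0]$. Apply (7) to $h(t)$ or $h(-t)$.

(c) Let $y\in W_k$ with $q(y)\le1$. By (b) and Lemma 5(c),
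$$|f^{[k]}(y_k)|=|f^{[k]}(y)|\le\gamma T.$$
Then (4) gives $|y_k|\le A\gamma T^{1/k}$. Write $x_{\le k}=x_0+\dots+x_k$. By homogeneity,
$$|x_k|\le A\gamma T^{1/k}q(x_{\le k}).$$
Together with (a), this gives $q(x_k)\le HA\gamma\,q(x_{\le k})$. Hence
$$q(x_{\le k-1})\le q(x_{\le k})+q(x_k)\le2HA\gamma\,q(x_{\le k}).$$
Starting from $x_{\le d}=x$, we obtain $q(x_{\le k})\le(2HA\gamma)^{d-k}q(x)$. Part (c) follows. ∎

Lemma 8 controls points where $|f|$ is small. It remains to show that $f$ can be very negative only near its recession cone.

**Proof of Theorem 2(b).** Put $T_0=B^{5d(d+1)}$ and $\Gamma=B^2T_0$. Then $\log\Gamma$ has the stated size. Fix $x$, and define $q$ using
$$T=\max\Big\{H,\ \max_{0\le t\le1}|f(tx)|\Big\}.$$
By (7), the polynomial $t\mapsto f(tx)$ has coefficient norm at most $\gamma T$. It has no constant term, so $|f(\pm x/\gamma)|\le T$. Thus $q(x)\le\gamma$, and Lemma 8(c) gives
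$$|x_j|\le\gamma B\,T^{1/j}\qquad(j\ge1). \tag{8}$$

If $T\le\max\{T_0,f(x)\}$, we are done, because
$$\operatorname{dist}(x,C_f)\le|x-x_0|\le d\gamma BT\le B^2T.$$

So assume $T>\max\{T_0,f(x)\}$. On the segment $[0,x]$ we have $f\le\max\{0,f(x)\}<T$. Since also $T>H$, there is a point $z=\theta x$ with $0<\theta\le1$ and
$$f(z)=-T.$$
It satisfies $q(z)\le\gamma$ and the bounds (8).

Write $k=\kappa$ and $z_k=\sigma e$, where $e\in E_k$ is a unit vector with $f^{[k]}(e)>0$. If $k$ is even, choose $e$ so that $\sigma\ge0$.

*Step 1: move from $z$ in direction $e$.* Let $h(t)=f(z+tT^{1/k}e)$. For $0\le t\le1$, Lemma 8(a) gives $q(z+tT^{1/k}e)\le\gamma+H$. Apply Lemma 8(b) to this point divided by $\gamma+H$. This yields
$$|h(t)|\le\gamma(\gamma+H)^dT\qquad(0\le t\le1).$$
By (7) and (6), $\|h\|\le B^2T$. Since $h(0)=-T$, it follows that $h(B^{-2})\le0$. That is,
$$z'=z+B^{-2}T^{1/k}e\quad\text{satisfies}\quad f(z')\le0.$$

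*Step 2: shrink, and cancel the higher layers.* Write
$$z'=z_0+ae+w,\qquad a=\sigma+B^{-2}T^{1/k},\qquad w=\sum_{j>k}z_j.$$
By (8) and (6), $|w|\le\frac14B^2T^{1/(k+1)}$. Put $\lambda=4B^{-2}T^{-1/(k+1)}\le1$.

Then $f(\lambda z')\le0$ by quasiconvexity, and $f(-\lambda w)\le H$ by (2). Taking the midpoint of these two points and using invariance under $W_0$, we get
$$f(\tfrac12\lambda a\,e)\le H.$$
On the other hand, for $t>2HA^d$, (2) and (4) give
$$f(te)\ge A^{-k}t^k-Ht^{k-1}>H.$$
Therefore $\frac12\lambda a\le2HA^d\le B$, which means $a\le\frac12B^3T^{1/(k+1)}$.

Since $T>T_0$, we have $T^{1/k-1/(k+1)}\ge B^5$. Hence
$$\sigma=a-B^{-2}T^{1/k}\le-\tfrac12B^{-2}T^{1/k}<0. \tag{9}$$

*Step 3: conclude.* By (9) and the choice of $e$, the index $k$ is odd. The vector $x_k=z_k/\theta$ is a negative multiple of $e$, so $x_0+x_k\in C_f$ by Lemma 6. Inequality (9) also gives $T^{1/k}\le2B^2|x|$. Using (8),
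$$\operatorname{dist}(x,C_f)\le\sum_{j>k}|x_j|\le\tfrac14B^2T^{1/(k+1)}\le\tfrac14B^2(2B^2|x|)^{k/(k+1)}\le B^4\big(1+|x|^{d/(d+1)}\big).$$
Since $B^4\le\Gamma$, the proof is complete. ∎

## 5. Proof of Theorem 1

Apply Theorem 2 to each $f_i-f_i(0)$. This gives cones $C_i=\{u:G_iu\le0\}$. By Lemmas 5 and 6, for every real $x$:

- **(P1)** If $G_iu=0$, then $f_i(x+u)=f_i(x)$.
- **(P2)** If $u\in\mathbb Z^n$, $G_iu\le0$ and $G_iu\ne0$, then $t\mapsto f_i(x+tu)$ is nonconstant and its leading coefficient is a negative integer.

**Deleting constraints.** Start with $I_0=\{1,\dots,m\}$. Given $I_{j-1}$, let $G$ be the matrix obtained by stacking the $G_i$ for $i\in I_{j-1}$. Solve the linear system
$$Gu\le0,\qquad \mathbf 1^{\mathsf T}Gu\le-1.$$
If it is infeasible, stop. Otherwise scale a solution to an integer vector $u_j$, and put
$$I_j=\{i\in I_{j-1}:G_iu_j=0\}.$$

The common kernel of the remaining $G_i$ grows strictly in each round, because it acquires $u_j$. So the process stops after $s\le n$ rounds. Every linear system is formed from the original $G_i$, so bit lengths do not accumulate.

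Put $I=I_s$. From now on $G$ denotes the final stacked matrix, and $L=\ker G$. The stopping condition says that
$$\{u:Gu\le0\}=L. \tag{10}$$

**Deleting variables.** This step is the construction of [6, 7], applied to $G$. Split $G=(G'\ G'')$ into its continuous and integer columns.

1. By rational column operations, bring $G'$ to the form $(P'\ 0)$, where $P'$ has independent columns.
2. Subtract combinations of the columns of $P'$ from those of $G''$ to make them orthogonal to the range of $P'$.
3. By unimodular column operations [11], bring the resulting integer-variable block to the form $(P''\ 0)$, where $P''$ has independent columns.

All three steps take polynomial time. Together they form a mixed column transformation $V$ such that the nonzero columns of $GV$ are independent. Let $J$ index these columns. Then $GM$ is injective, and the columns of $V$ outside $J$ lie in $L$.

**Proof of (b).** For $x\in X$, the vector $y=(V^{-1}x)_J$ lies in $X_J$, and $x-My\in L$. By (P1), $f_i(My)=f_i(x)$ for all $i\in I$.

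**Proof of (a).** We may assume $J\ne\emptyset$. By (10) and the injectivity of $GM$, the inequality $GMy\le0$ implies $y=0$. So the polyhedron $\{y:GMy\le\mathbf 1\}$ is bounded. Cramer's rule, applied to its vertices, gives a computable bound $\rho\le2^{\operatorname{poly}(N)}$ on its radius. By scaling,
$$|y|\le\rho\,\max\Big\{0,\ \max_g\,g\cdot My\Big\}\qquad\text{for all real }y,$$
where $g$ ranges over the rows of $G$.

If $g$ is a row of $G_i$, then $g\cdot My\le|g|\operatorname{dist}(My,C_i)$. Now suppose $f_i(My)\le b_i$ for all $i\in I$. Then $f_i(My)-f_i(0)\le\|b\|_\infty+H$, and Theorem 2(b) gives
$$|y|\le D\left(1+\|b\|_\infty+|y|^{d/(d+1)}\right)$$
for a computable integer $D\le2^{\operatorname{poly}(N)}$.

If $D|y|^{d/(d+1)}\ge|y|/2$, then $|y|\le(2D)^{d+1}$. Otherwise $|y|\le2D(1+\|b\|_\infty)$. So (a) holds for any integer
$$R\ge(2D)^{d+1}\Big(1+\sum_{k,l}|M_{kl}|\Big).$$
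We take the least such $R$ that is also at least $H$ and at least every $\|u_j\|_\infty$.

**Proof of (c).** Put $t_j=\tau^{(4d)^{s+1-j}}$ for $1\le j\le s+1$. Thus $t_{s+1}=\tau$ and $t_j=t_{j+1}^{4d}$. Define
$$x^{(s)}=My,\qquad x^{(j-1)}=x^{(j)}+t_ju_j.$$
All these points lie in $X$. We show by downward induction that $x^{(j)}$ satisfies the constraints in $I_j$ and that $\|x^{(j)}\|_\infty\le t_{j+1}^2$.

This holds for $j=s$. Assume it for some $j\ge1$, and write $t=t_{j+1}$. By (P1), the constraints in $I_j$ keep their values at $x^{(j-1)}$.

For $i\in I_{j-1}\setminus I_j$, consider
$$h(\lambda)=f_i(x^{(j)}+\lambda u_j)-b_i.$$
By (P2), it has degree $k\ge1$ and leading coefficient at most $-1$. Since $t\ge2$ and $d\ge2$,
$$\|h\|\le H(t^2+t)^d+t\le t^{3d+1}+t<t^{4d}=t_j.$$
Therefore $h(t_j)\le-t_j^k+\|h\|\,t_j^{k-1}<0$, so constraint $i$ holds strictly at $x^{(j-1)}$. Also $\|x^{(j-1)}\|_\infty\le t^2+t_jt\le t_j^2$.

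This completes the induction, and $x^{(0)}$ is the point (1).

**Proof of (d).** Fix $i\in I$. By (a), the set
$$Y=\{y\in\mathbb R^J:f_j(My)\le f_j(0)+1\text{ for all }j\in I\}$$
is compact, and it contains $0$. Choose an integer $b_i<\min_{y\in Y}f_i(My)\le f_i(0)$. For $j\ne i$, put $b_j=f_j(0)+1$.

Any solution of (S′) would lie in $Y$ and contradict the choice of $b_i$. So (S) is unsatisfiable by (b). Once constraint $i$ is deleted, $x=0$ is a solution. ∎

## 6. Proof of Corollary 3

Let $R'=\lceil R(1+\|b\|_\infty)\rceil$, which has polynomial bit length. By Theorem 1, (S) is equisatisfiable with
$$f_i(x)\prec_i b_i\quad(i\in I),\qquad\|x\|_\infty\le R',\qquad x\in X. \tag{11}$$
This system uses the original sparse polynomials. By parts (b) and (c), any point of $X$ that satisfies the constraints in $I$ yields a solution of (S) in the form (1), whether or not it lies in the box.

**Part 1.** Guess a set of constraints whose truth makes the formula true, and compute (11) for that set. Guess the integer coordinates of a solution of (11), which have polynomial length. After substitution, what remains is a system of strict and weak linear inequalities in the continuous variables. It can be decided in polynomial time. NP-hardness is inherited from integer linear programming.

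**Part 2.** We use [10, Theorem 1.1(a)]. It solves an integer program with $m$ strict quasiconvex polynomial inequalities in time
$$m\,(r\ell\mu d)^{O(1)}\,2^{2n\log_2n+O(n)}.$$
Here $\ell$ bounds the coefficient lengths, $\mu$ bounds the number of monomials per polynomial, and $r\le\ell d^{O(n)}$ is the bit length of a bound on the real feasible region.

The $f_i$ take integer values on $\mathbb Z^n$. So every constraint of (11), including the box, can be written as a strict inequality with integer coefficients. Then $\ell,\mu,d\le\operatorname{poly}(N)$, and the box constraints ensure the condition on $r$. The stated running time follows.

**Part 3.** We first give an exact separation routine. Let $f$ be a nonconstant quasiconvex integer polynomial and let $x$ be rational. By Lemma 5, there is a coordinate vector $v$ such that $t\mapsto f(x+tv)$ is nonconstant. So we can compute in polynomial time the vector $a\ne0$ with
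$$\nabla f(x+tv)=t^ja+O(t^{j+1})\qquad(t\to0)$$
for some $j\ge0$.

Suppose $f(y)<f(x)$. Then $f(y)<f(x+tv)$ for small $t>0$, and quasiconvexity gives $\nabla f(x+tv)\cdot(y-x-tv)\le0$. Dividing by $t^j$ and letting $t\to0$ gives $a\cdot(y-x)\le0$. Thus $a$ separates $x$ from every sublevel set of $f$ that does not contain $x$.

Constant constraints are checked directly, and we may take $\varepsilon$ to be a power of $1/2$. We then have a polynomial-time separation routine for the convex set
$$K=\{x:\|x\|_\infty\le R'+1,\ f_i(x)\le b_i+\varepsilon\ (i\in I)\}.$$
On this box, the $f_i$ have Lipschitz constants at most $2^{\operatorname{poly}(N)}$. So if (11) is satisfiable, $K$ contains a ball of radius $\varepsilon\,2^{-\operatorname{poly}(N)}$.

In polynomial time, the central-cut ellipsoid method [9, Theorem 3.2.1] either finds a rational point of $K$ or encloses $K$ in an ellipsoid of smaller volume than that ball. In the second case (S) is unsatisfiable. In the first case we apply Theorem 1(b) and (c), with weak inequalities and right-hand sides $b_i+\varepsilon$.

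**Part 4.** Let $f_0$ be the objective and $P$ the polyhedron. Choose $\bar x\in P$ of polynomial size. Apply Theorem 1 with $X=\mathbb R^n$ to the inequalities of $P$ together with $f_0(x)\le b_0$.

If $0\notin I$, then (S′) is satisfiable and does not involve $b_0$. Then (S) is satisfiable for every $b_0$, contrary to the assumption that $f_0$ is bounded below. So $0\in I$.

Take $b_0=f_0(\bar x)$. The solution set of (S′) is nonempty and compact, with radius at most $2^{\operatorname{poly}(N)}$. Let $y^*$ minimize $f_0(My)$ on it. By the proof of (b), $f_0\ge f_0(My^*)$ on $P$.

Every $u_j$ lies in $L$. So by (c), the polyhedron
$$\{x\in P:Gx=GMy^*\}$$
is nonempty, and by (P1) it consists of minimizers. Its constraint matrix is rational of polynomial size, and its right-hand side has norm at most $2^{\operatorname{poly}(N)}$. Cramer's rule, applied to a minimal face, gives a point in it of norm at most $2^{\operatorname{poly}(N)}$. ∎

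## 7. Proof of Theorem 4

The proof combines two known ideas. Conic constraints can simulate repeated squaring [17], and the digits of succinctly described integers encode counting problems [2]. We use two opposing squaring chains to multiply a *variable* exactly by a huge constant.

**Multiplication by $2^k$.** For an integer $r\ge0$, impose $x\ge1$, $y\ge1$, $a_j\ge0$, $c_j\ge0$, and
$$a_0=2x,\qquad a_j^2\le a_{j+1}x\quad(0\le j<r),\qquad a_r=y,$$
$$2c_0=y,\qquad c_j^2\le c_{j+1}y\quad(0\le j<r),\qquad c_r=x.$$

Induction gives $a_j/x\ge2^{2^j}$ and $c_j/y\ge2^{-2^j}$. At $j=r$, these two bounds force $y=2^{2^r}x$, and they force every cone inequality to be tight. So for each $x\ge1$ the unique solution is
$$y=2^{2^r}x,\qquad a_j=2^{2^j}x,\qquad c_j=2^{2^r-2^j}x.$$
It is integral whenever $x$ is.

Chaining these systems along the binary digits of $k$ expresses $y=2^kx$, for $x\ge1$, with $O(\log^2(k+2))$ constraints.

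**The counting problem.** Given positive integers $w_1,\dots,w_n,t,K$ in binary, let $\eta_\ell$ be the number of subsets of $\{1,\dots,n\}$ of total weight $\ell$. We claim that deciding whether $\eta_t\ge K$ is PP-hard.

Deciding whether a 3-CNF formula has at least $K$ satisfying assignments is PP-complete [14]. Apply the textbook reduction to subset sum, with one decimal digit per variable and one per clause. There is one item for each literal. Each variable digit has target $1$. Each clause digit has target $4$ and two slack items, of values $1$ and $2$.

A clause with one, two or three true literals has exactly one completion by slack items, and a false clause has none. So the reduction preserves the number of solutions, which proves the claim.

**The conic system.** Put $Z=2^{n+1}$. Using the multiplication systems above, impose
$$y_0=1,\qquad y_i=y_{i-1}+Z^{w_i}y_{i-1}\quad(1\le i\le n).$$
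Then
$$y_n=\prod_i(1+Z^{w_i})=\sum_\ell\eta_\ell Z^\ell,\qquad0\le\eta_\ell<Z.$$

Introduce a variable $q\ge1$. The same systems provide variables equal to $Z^t$, $Z^{t+1}$ and $Z^{t+1}q$. In terms of these variables, add the linear constraints
$$KZ^t\le y_n+Z^{t+1}-Z^{t+1}q\le Z^{t+1}-1. \tag{12}$$

For integer $q$, the middle expression lies in $[0,Z^{t+1}-1]$ exactly when $q=1+\lfloor y_n/Z^{t+1}\rfloor$. It then equals $\sum_{\ell\le t}\eta_\ell Z^\ell$, which is at least $KZ^t$ exactly when $\eta_t\ge K$.

Thus the system has a solution with $q\in\mathbb Z$ if and only if $\eta_t\ge K$. In such a solution every variable is an integer. The system has polynomial size. Finally, (12) bounds $q$, and every other variable is an affine function of $q$, so the real solution set is bounded. ∎
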